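# Building the Suffix Tree of a Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

The suffix array, the FM-index and the LCP array have all been carried over from strings to labeled graphs, at a cost governed by the *width* $p$ of the graph. Whether the same can be done for the suffix tree was left open [DCC 2023, ISAAC 2023]. The natural candidate is the compacted trie of the labels of all walks, but this tree can be infinite even when $p=1$.

We show that it can be stored in $O(m\log(2\sigma p))$ bits, where $m$ is the number of edges and $\sigma$ is the alphabet size. Child, sibling, parent, suffix link, Weiner link and lowest common ancestor queries take $\mathrm{poly}(p,\log m)$ time, at any polynomial depth. Arbitrary patterns can be cut and concatenated within the same bound. For deterministic graphs the time is $\tilde O(p^2)$, or $\tilde O(p)$ with $O(mp)$ further bits, and the exponent in the last time bound is optimal under the Orthogonal Vectors hypothesis. The main tool is a heavy-path decomposition of backward search.

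## 1 Introduction

Weiner's suffix tree [24] arranges all substrings of a text in one tree of linear size. Many string algorithms move around this tree through its children, parents and suffix links. Sadakane [22] showed that these moves can be simulated in polylogarithmic time, within space proportional to that of the text in bits.

For labeled graphs, even basic pattern matching admits no efficient index unless the Orthogonal Vectors hypothesis fails [13]. Positive results therefore depend on how well the nodes can be sorted. The FM-index [14] extends to Wheeler graphs [16], whose nodes are totally ordered. It also extends to arbitrary graphs whose nodes are split into $p$ ordered chains, using $O(m\log(2\sigma p))$ bits and $\tilde O(p^2)$ time per character [6, 9, 11]. For deterministic graphs, the chains are found by sorting the smallest and the largest string reaching each node [2, 7, 19].

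The suffix tree has been the missing piece. Conte et al. [5] defined an LCP array for Wheeler DFAs and used it to compute matching statistics, as a first step towards a suffix tree. Cotumaccio [7] named the suffix tree of a graph as a long-standing open problem, and conjectured that compressed suffix trees generalize to graphs. Later work compressed the LCP array [10], extended matching statistics to arbitrary graphs [8], and gave construction algorithms [1].

These algorithms prepend letters to a pattern and delete letters from its end. Descending in a suffix tree requires *appending* letters. For a text, this is a binary search among the suffixes. For a graph, the sorted minima and maxima describe only a small part of the tree. For example, a single node with loops labeled $a$ and $b$ has minimum $a^\omega$ and maximum $b^\omega$, while its walks form the complete infinite binary tree.

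In this paper we give a compressed representation of the entire tree, with the following bounds.

| Graph | Bits | Time per operation | Construction |
|---|---|---|---|
| Wheeler | $O(m\log 2\sigma)$ | $\tilde O(1)$ | $\tilde O(m)$ |
| deterministic | $O(m\log (2\sigma p))$ | $\tilde O(p^2)$ | $\tilde O(mp)$ |
| deterministic | $O(m\log 2\sigma+mp)$ | $\tilde O(p)$ | $\tilde O(mp)$ |
| arbitrary | $O(m\log (2\sigma p))$ | $\tilde O(p^5)$ | $\tilde O(mp^3)$ |

Here $\tilde O$ hides factors polylogarithmic in $m$, which we have not optimized. The construction is randomized. For nondeterministic graphs it takes the chains as input, as the FM-index does.

We obtain the tree operations from a stronger property: the index can concatenate and cut arbitrary strings while keeping track of where they occur. It therefore also handles dynamic and grammar-compressed patterns. We do not address the other question raised in [7], whether the minima and maxima can be sorted in $O(m)$ time.

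The proofs are given in the appendix.

## 2 Preliminaries

### 2.1 Relation with Previous Work

We follow [7] in reading edges backward and in assuming that every node has an incoming edge. A source can be given a loop labeled with a new smallest letter $\#$. We do not require determinism, and edges entering the same node may have different labels.

We work on a word RAM and use three known results.

- **(F1)** [1], building on [2]. For any such graph, one can sort the distinct minima and maxima in $\tilde O(m)$ time. Each is represented by its first letter and the rank of the string obtained by deleting that letter. One also obtains the ranks of the minimum and maximum of each node, and the length of the longest common prefix of each consecutive pair.
- **(F2)** [12]. A multiset of at most $r$ integers from $[1,U]$ can be stored in $O(r\log(2+U/r))$ bits, with selection, rank and successor queries in polylogarithmic time.
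- **(F3)** [15]. For an array of length $N$, a structure of $O(N)$ bits returns the position of a range minimum in constant time without accessing the array.

Several other ingredients are adapted from earlier work. Lemma 3 is a version for infinite strings of known properties of co-lex orders [9, 11]. Lemmas 6 and 7 use the sampling of compressed suffix arrays [17] and of graph LCP arrays [10]. Searching the sorted minima and maxima also underlies a recent index for Wheeler DFAs [20]. We store strings as balanced grammars [21]. For a text, dynamic patterns are studied in [25].

Heavy paths come from [23] and were applied to grammars in [3]. In our setting the weight of a branch depends on the length of the pattern, so no fixed weight is available. Lemma 12 overcomes this.

### 2.2 Notation and First Definitions

Let $\Sigma=\{1,\dots,\sigma\}$, and let $\preceq$ be the lexicographic order. A graph is $G=(V,E)$ with $E\subseteq V\times V\times\Sigma$, $n=|V|$ and $m=|E|\ge2$. Every letter labels some edge, so $n,\sigma\le m$.

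Let $I_u$ be the set of infinite strings $a_1a_2\cdots$ for which there are nodes $u=u_0,u_1,\dots$ with $(u_i,u_{i-1},a_i)\in E$. Then $I_u=\bigcup_{(v,u,a)\in E}aI_v$. By König's lemma, $I_u$ is closed in $\Sigma^\omega$. Every nonempty closed set has a smallest and a largest element, and those of $I_u$ are denoted $\min_u$ and $\max_u$.

Put $L=\bigcup_u I_u$. A finite string *occurs at* $u$ if it is a prefix of a string in $I_u$. It *occurs* if it occurs at some node. We often use that a string lying between two strings with prefix $\alpha$ also has prefix $\alpha$.

**Definition 1.** A string $\alpha$ is *branching* if $\alpha a$ occurs for at least two letters $a$. The *suffix tree* of $G$ has as internal vertices the empty string $\epsilon$ and the branching strings. Its leaves are the strings $\alpha a$, with $\alpha$ internal, that are a prefix of exactly one string of $L$. The parent of a vertex is its longest proper prefix that is an internal vertex.

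Thus the suffix tree is the compacted trie of $L$, with each leaf named by the shortest prefix that identifies it. For a path it is the suffix tree of a text, and for a tree it is the suffix tree of a tree [4].

**Definition 2.** A sequence of distinct nodes is a *chain* if, whenever $u$ precedes $v$, any $y\in I_u$ and $z\in I_v$ with $z\prec y$ both belong to $I_u\cap I_v$.

Recall that a *co-lex order* is a partial order on $V$ with the following property. If $u<v$ and $(u',u,a),(v',v,a')\in E$, then $a\preceq a'$, and $a=a'$ implies $u'\le v'$. A Wheeler order is a total co-lex order.

**Lemma 3.**

1. A set of nodes totally ordered by a co-lex order is a chain.
2. Along a chain $C$, both $\min_v$ and $\max_v$ are nondecreasing. For $v\in C$, the set $I_v$ consists of the strings $z\in\bigcup_{u\in C}I_u$ with $\min_v\preceq z\preceq\max_v$.

Fix a partition of $V$ into chains $C_1,\dots,C_p$, and put $L_j=\bigcup_{u\in C_j}I_u$. We number the nodes chain by chain.

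We are in the *deterministic case* if no two edges leaving a node have the same label, and $\max_u\preceq\min_v$ whenever $u$ precedes $v$ in a chain. These are the chains considered in [7]. A smallest such partition is obtained from (F1) by greedy interval partitioning [19]. Put
$$(b,\mu)=(p,p)\ \text{ in the deterministic case},\qquad (b,\mu)=(p^2,p^3)\ \text{ otherwise}.$$

There can be $\sigma^\ell$ vertices at depth $\ell$, so vertices cannot have short names. We represent strings, and hence vertices, by *handles*. A handle points into a persistent workspace, in which each operation allocates $\tilde O(b)$ words. The workspace is not counted in the size of the index.

The operations are the following.

- **On arbitrary strings:** create a one-letter string, concatenate two strings, extract a substring, and read the length or a letter.
- **Occ**$(\alpha)$: return the nodes at which $\alpha$ occurs, as at most $p$ intervals of node numbers. This answers existence, counting and locating queries.
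- **Locus**$(\alpha)$: for a nonempty $\alpha$ that occurs, return the lower end of the tree edge on which $\alpha$ ends. Edges to leaves are regarded as infinite.
- **On vertices:** leaf test, child by letter, first child, next sibling, parent, suffix link of an internal vertex, Weiner link, ancestor at a given string depth, and lowest common ancestor (**Lca**).

Our main result is the following.

**Theorem 4.** Fix a constant $c\ge1$. Given $G$, its $p$ chains and an integer $1\le\tau\le b$, one can build in $\tilde O(m\mu)$ time an index of
$$O\big(m\log(2\sigma p)+mb/\tau\big)$$
bits that supports all the operations above in $\tilde O(\tau\mu)$ time each, on strings of length at most $m^c$.

With probability at least $1-m^{-c}$, the time bounds hold for all queries simultaneously. Every operation other than Lca is always correct. Lca errs with probability at most $m^{-c}$ on any pair of vertices chosen independently of the random bits.

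The table in the introduction uses $\tau=b$, except that its third row uses $\tau=1$.

### 2.3 Our Approach

The minima and maxima cut $\Sigma^\omega$ into $O(m)$ *cells*. We proceed in four steps.

- Prepending a letter maps each cell into a single cell. Its effect on the $p$ chains is described by a matrix and a vector, which we call a *transfer* (Sections 3 and 4.1).
- For a *core* string, meaning essentially a prefix of a minimum or a maximum, the sequence of cells visited splits into $O(\log^2 m)$ precomputable paths. We can therefore cross the string in time almost independent of its length (Section 4.2).
- Every other string sends all cells to the same cell. Hence any string has a small summary, and summaries can be merged (Section 4.3).
- A transfer reveals the smallest continuation of a string, and by symmetry the largest. These two strings locate the next branching vertex (Section 5).

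## 3 Classifying Strings

Let $X$ consist of all strings $\min_u$ and $\max_u$, together with $a^\omega$ for every $a\in\Sigma$. List $X$ as $x_1\prec\dots\prec x_N$. Then $N\le3m$, and $x_1$ and $x_N$ are the smallest and largest strings of $\Sigma^\omega$. Put $\Lambda=m^c+N$. This bounds the length of all finite strings below.

The set $X$ is closed under deleting the first letter, because $\min_u=a\min_v$ for some edge $(v,u,a)$, and similarly for maxima. Write $x_t=x_t[1]\,x_{\psi(t)}$.

A finite string is *core* if it is a prefix of a string in $X$. Letters are core, and substrings of core strings are core. We represent the core string $x_r[1,k]$ by the *pointer* $(r,k)$.

For $y\in\Sigma^\omega$, let $\mathrm{pos}(y)$ be the least $t$ with $y\preceq x_t$. *Cell $t$* is the set of strings $y$ with $\mathrm{pos}(y)=t$. For a finite string $w$, define
$$w\circ t=\mathrm{pos}(wx_t).$$
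This is backward search in $X$, continued even when $w$ is not found.

**Lemma 5.**

1. We have $\mathrm{pos}(wy)=w\circ\mathrm{pos}(y)$. Hence $(ww')\circ t=w\circ(w'\circ t)$.
2. The map $t\mapsto w\circ t$ is nondecreasing. It is constant if $w$ is not core.

We will iterate several functions on the cells, always by means of the next lemma.

**Lemma 6.** Let $f$ map a subset of $[1,N]$ to itself. Suppose that the walks $r,f(r),\dots,f^k(r)$, for $k\le\Lambda$, carry values of $O(b')$ words. Suppose that time $T$ suffices for each of the following:

- evaluating $f$;
- computing a value for a walk with at most one step;
- computing a value for the concatenation of two walks from values for its parts.

For every integer $\theta\ge1$, one can build in $\tilde O(N(T+\theta))$ time a structure of $O((N/\theta)\,b'\log^2m)$ bits. Given $r$ and $k\le\Lambda$, it returns $f^k(r)$ and a value for the walk in $\tilde O(\theta T)$ time.

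**Lemma 7.** In $\tilde O(m)$ time one can build a structure of $O(m\log2\sigma)$ bits that performs the following tasks in $\tilde O(1)$ time.

1. Compute $x_r[k]$ and $\psi^k(r)$, and hence pointers to substrings of core strings.
2. Compute the length $\mathrm{lcp}(r,t)$ of the longest common prefix of $x_r$ and $x_t$.
3. Compute $w\circ t$ for a core string $w$.
4. Decide whether the concatenation of two core strings is core, and if so return a pointer to it.

## 4 Computing Transfers

For a finite string $w$, an infinite string $y$ and a chain $j$, define
$$S_j(w,y)=\min\{z\succeq y: wz\in L_j\},\qquad S_j(y)=S_j(\epsilon,y).$$
The minimum of the empty set is a symbol $\infty$, larger than every string.

**Definition 8.** A *transfer* for $(w,t)$ consists of a Boolean $p\times p$ matrix $M$ and a vector $h\in(X\cup\{\infty\})^p$ such that, for every $y$ in cell $t$ and every $j$,
$$S_j(w,y)=\min\Big(h_j,\ \min_{i:\,M[j,i]=1}S_i(y)\Big).\tag{1}$$
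With a transfer we store $|w|$, $t$, $w\circ t$, and either a pointer to $w$ or a flag saying that $w$ is not core.

For $w=\epsilon$ we take the identity matrix and $h_j=\infty$. In the deterministic case, all our matrices have at most one 1 per column and are stored as partial functions. A transfer thus takes $O(b)$ words.

### 4.1 Letters and Composition

A node $v$ *covers* cell $t$ if $\min_v\prec x_t\preceq\max_v$. By Lemma 3, all nodes of a chain that cover a cell have the same successor for each string in that cell. This is why $p$ coordinates suffice.

**Lemma 9.** Let $a$ be a letter. Set $M[j,i]=1$ if some edge $(v,u,a)$ has $u\in C_j$ and $v\in C_i$ with $v$ covering $t$. Set
$$h_j=\min\{\min\nolimits_v:(v,u,a)\in E,\ u\in C_j,\ \min\nolimits_v\succeq x_t\}.$$
Then $(M,h)$ is a transfer for $(a,t)$. A structure of $O(m\log(2\sigma p))$ bits, built in $\tilde O(m)$ time, computes it in $\tilde O(b)$ time.

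**Lemma 10.** From transfers for $(w,\,w'\circ t)$ and $(w',t)$, one can compute a transfer for $(ww',t)$ in $\tilde O(\mu)$ time.

### 4.2 Crossing a Core String

Let $w$ be a core string of length $J$, and let $t$ be a cell. Put
$$t_s=w[s+1,J]\circ t\qquad(0\le s\le J).$$
Then $t_J=t$ and $t_s=w[s+1]\circ t_{s+1}$. Lemma 7 gives any single $t_s$ quickly. The difficulty is to compose the $J$ transfers along the way.

We follow the sequence from $t_0$ to $t_J$. In this direction a cell can have many possible next cells, and we want to predict the right one almost always. The letters, at least, are predictable.

**Lemma 11.** There is $d\in\{0,1\}$, computable in $\tilde O(1)$ time, such that $x_{t_s-d}$ exists and has prefix $w[s+1,J]$ for every $s<J$.

For a cell $r>d$ and a length $k\ge1$, put $z=x_{r-d}$ and
$$P=\{q: z[1,k]\circ q=r\}.$$
By Lemma 5, $P$ is an interval. If it is nonempty, let $q^*$ be its lower median and define
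$$g_{d,k}(r)=z[2,k]\circ q^*.$$
Otherwise $g_{d,k}(r)$ is undefined. Intuitively, $g_{d,k}(r)$ is the heavy branch at $r$ for an observer who looks $k$ steps ahead. Whenever it is defined, $z[1]\circ g_{d,k}(r)=r$.

The heavy branch depends on $k$, and we cannot afford a table for every $k$. Instead, we let the lengths vote. For each $0\le i\le\log_2\Lambda$, draw a multiset $K_i$ of $\Theta(\log m)$ independent uniform integers from $[1,2^i]$. Let $f_{d,i}(r)$ be the most frequent defined value among $g_{d,k}(r)$, $k\in K_i$, breaking ties towards the smallest.

We store only the sets $K_i$. Binary search and Lemma 7 evaluate $f_{d,i}$ in $\tilde O(1)$ time.

Step $s$ has *scale* $i$ if $2^i\le J-s<2^{i+1}$. It is *light* if $f_{d,i}(t_s)\ne t_{s+1}$, where $d$ is given by Lemma 11.

**Lemma 12.** With probability at least $1-m^{-c-1}$, the following holds simultaneously for all core strings $w$ of length at most $\Lambda$ and all cells $t$. Each scale contains at most $6\log_2N$ light steps.

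The reason is a double count. A light step halves the interval $P$ for a constant fraction of the look-ahead lengths. On the other hand, for a fixed target position in $w$, the interval can be halved only $\log_2N$ times.

Applying Lemma 6 to the maps $f_{d,i}$ gives the central result.

**Proposition 13.** In $\tilde O(m\mu)$ time one can build a structure of $O(m+mb/\tau)$ further bits that computes a transfer for $(w,t)$, for any core string $w$ and any cell $t$. On the event of Lemma 12, it takes $\tilde O(\tau\mu)$ time.

### 4.3 Merging

The *summary* of a core string is a pointer to it.

If $\alpha$ is not core, write $\alpha=\gamma\rho$, where $\rho$ is its shortest non-core suffix. Then $\rho=a\kappa$ for a letter $a$ and a core string $\kappa$. By Lemma 5, $\rho\circ t$ is one fixed cell $e$, whatever $t$ is. The summary of $\alpha$ consists of $a$, a pointer to $\kappa$, and a transfer for $(\gamma,e)$.

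A summary takes $O(b)$ words. It is enough because, once $\rho$ has been read, the remaining sequence of cells does not depend on the starting cell.

**Lemma 14.** On the event of Lemma 12, each of the following takes $\tilde O(\tau\mu)$ time.

1. Given a summary of $\alpha$ and a cell $t$, compute a transfer for $(\alpha,t)$.
2. Given summaries of $\alpha$ and $\beta$, compute a summary of $\alpha\beta$.

## 5 Navigating the Suffix Tree

Definition 2 is preserved when both the alphabet order and the chains are reversed. We build a second, *mirrored* copy of all our structures for the reversed orders. It uses the same set $X$ and computes maxima in place of minima.

A handle is the root of a persistent AVL tree whose leaves are nonempty core strings. Each node of the AVL tree stores the length of the string below it and both of its summaries. Concatenation and substring extraction create $O(\log m)$ nodes, so they take $\tilde O(\tau\mu)$ time by Lemma 14.

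**Lemma 15.** Given a handle of $\alpha$, each of the following can be computed in $\tilde O(\tau\mu)$ time.

1. If $\alpha$ occurs, indices $r$ and $t$ such that $\alpha x_r$ and $\alpha x_t$ are the smallest and largest strings of $L$ with prefix $\alpha$.
2. $\mathrm{Occ}(\alpha)$.
3. Given a letter $a$, the least letter $a'\succeq a$ such that $\alpha a'$ occurs, if there is one.

In item 1, if $r\ne t$, the first branching vertex at or below $\alpha$ is $\alpha\,x_r[1,\mathrm{lcp}(r,t)]$. It is obtained by appending a single core string. The remaining operations follow in a similar way, which proves Theorem 4 (Appendix D).

We end with two consequences. The first replaces the table of size $n$ or $n^2$ that the usual method of composing transitions stores for each piece of a string.

**Corollary 16.** After the preprocessing of Theorem 4, a pattern of length at most $m^c$ can be maintained under insertions, deletions and moving or copying of substrings. Each update, including the computation of Occ, takes $\tilde O(\tau\mu)$ time. Such a pattern given by a straight-line program with $g$ rules can be matched in $\tilde O(g\tau\mu)$ time. If $G$ is a finite automaton, the same bounds hold for deciding acceptance.

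The second shows that the time $\tilde O(p)$ cannot be improved polynomially.

**Proposition 17.** Let $\varepsilon>0$. Unless the Orthogonal Vectors hypothesis fails, no index for deterministic graphs can be built in polynomial time and support one-letter strings, concatenation and occurrence tests in $\tilde O(p^{1-\varepsilon})$ time. For randomized indexes, the randomized hypothesis is meant.

## A Proofs from Section 2

**Proof of Lemma 3.**

(1) Let $u<v$, and let $y\in I_u$ and $z\in I_v$ with $z\prec y$ be spelled by backward walks $(u_i)$ and $(v_i)$. Let $k$ be the first position where $y$ and $z$ differ.

If $u_i\ne v_i$ for all $i<k$, induction gives $u_i<v_i$ for all $i<k$. Then $y[k]\preceq z[k]$, a contradiction. So $u_i=v_i$ for some $i<k$. Since $y[1,i]=z[1,i]$, exchanging the two walks after this node gives $y\in I_v$ and $z\in I_u$.

(2) Let $u$ precede $v$. If $\min_v\prec\min_u$, Definition 2 puts $\min_v$ in $I_u$, which is impossible. The argument for maxima is symmetric.

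Now let $z\in I_u$ for some $u\in C$, with $\min_v\preceq z\preceq\max_v$. We must show $z\in I_v$, so we may assume that $u\ne v$ and that both inequalities are strict. If $u$ precedes $v$, apply Definition 2 to $\min_v\prec z$. If $v$ precedes $u$, apply it to $z\prec\max_v$. The opposite inclusion is immediate. ∎

## B Proofs from Section 3

**Proof of Lemma 5.**

(1) Let $t=\mathrm{pos}(y)$, so that $wy\preceq wx_t$. If these two strings lie in different cells, some $x\in X$ satisfies $wy\preceq x\prec wx_t$. Then $x=wx'$ with $x'\in X$ and $y\preceq x'\prec x_t$, contrary to the choice of $t$. The second identity follows by taking $y=w'x_t$.

(2) Monotonicity is immediate. If $w\circ t<w\circ t'$, then $wx_t\preceq x_{w\circ t}\prec wx_{t'}$. Hence $x_{w\circ t}$ has prefix $w$, and $w$ is core. ∎

**Proof of Lemma 6.** Greedily choose a maximal family of disjoint walks, each with $\theta$ distinct elements, and mark the last element of each. This takes $O(N\theta)$ time and marks at most $N/\theta$ elements. Store them in a sorted list.

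For any $r$, either $f(r),\dots,f^\theta(r)$ contains a repetition, or it meets a chosen walk. Thus, within $2\theta$ steps, the walk from $r$ reaches a marked element or goes around an unmarked cycle of length at most $\theta$.

For each marked $r$ and each $0\le j\le\log_2\Lambda$, consider the $2^j$-th visit to a marked element after $r$. If it happens within $\Lambda$ steps, store the element, the number of steps and a value for the walk. Level $0$ is built by stepping, and each later level from the previous one. This gives the claimed space and construction time.

To answer a query, step until a marked element is reached. Then use the stored jumps in decreasing order of $j$, taking each one that does not overshoot. The rest of the walk visits no marked element, and we finish it by stepping.

If either stepping phase goes around an unmarked cycle, handle the remaining full turns by repeated squaring. In total we use $O(\theta+\log\Lambda)$ steps and concatenations. ∎

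**Proof of Lemma 7.** Apply (F1) to $G$ extended with one isolated loop for each letter. This yields $X$, $\psi$ and the values $\ell[t]=\mathrm{lcp}(t-1,t)$.

(1) The pairs $(x_t[1],\psi(t))$ increase with $t$. By (F2) they fit in $O(m\log2\sigma)$ bits. Apply Lemma 6 to $\psi$ with $\theta=\lceil\log m\rceil^2$.

(2) First note that $\ell[t]<N$. Indeed, group $X$ by prefixes of length $k$. If increasing $k$ by one splits no group, then no later increase does, because $X$ is closed under deleting the first letter. So all groups are singletons by $k=N-1$.

Store (F3) for $\ell$, and define a weighted function $f$ on $[2,N]$ as follows.

- If $x_{t-1}[1]\ne x_t[1]$, let $f(t)=t$, with weight 0.
- Otherwise let $f(t)$ be the position of the minimum of $\ell[\psi(t-1)+1,\psi(t)]$, with weight 1. In this case $\ell[t]=1+\ell[f(t)]$.

Then $\ell[t]$ is the total weight of the first $N$ steps from $t$. Lemma 6, with the same $\theta$, recovers it using $O(N)$ bits. For $r<t$, the value $\mathrm{lcp}(r,t)$ is the minimum of $\ell[r+1,t]$. For $r=t$ it is infinite.

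(3) Let $w=x_r[1,k]$. To compare $x_q$ with $wx_t$, compare $q$ with $r$ if $\mathrm{lcp}(q,r)<k$. Otherwise compare $\psi^k(q)$ with $t$. Binary search on $q$ finds $w\circ t$.

(4) Put $q=w\circ(w'\circ1)=\mathrm{pos}(ww'x_1)$. The string $ww'x_1$ is the smallest one with prefix $ww'$. Hence $ww'$ is core exactly when $x_q$ has this prefix, which we test using (1) and (2). ∎

## C Proofs from Section 4

**Proof of Lemma 9.** The set $\{z:az\in L_j\}$ is the union of the sets $I_v$ over the edges $(v,u,a)$ with $u\in C_j$. Fix such a $v$, say $v\in C_i$, and a string $y$ in cell $t$. There are three cases.

- If $\max_v\prec x_t$, then $\max_v\prec y$, so $v$ contributes nothing to $S_j(a,y)$.
- If $\min_v\succeq x_t$, then $v$ contributes $\min_v$.
- If $v$ covers $t$, then $\min_v\prec y\preceq S_i(y)\preceq\max_v$. By Lemma 3, $S_i(y)\in I_v$. Since $I_v\subseteq L_i$, the contribution of $v$ is exactly $S_i(y)$.

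This proves (1).

For the representation, identify the strings of $X$ with their indices. For each node $v\in C_i$, store the pairs $(i,\min_v)$ and $(i,\max_v)$ in two multisets. By Lemma 3, the $v$-th element of each multiset belongs to $v$. For each edge $(v,u,a)$ with $u\in C_j$, store
$$(j,a,v),\qquad(j,a,\min\nolimits_v),\qquad(v,a,j)$$
in three further multisets. Each of the five has at most $m$ elements from a universe of size $O(\sigma pm)$, so (F2) gives the space bound.

The nodes of $C_i$ covering $t$ form an interval, found by binary search. One successor query among the triples $(j,a,v)$ then gives $M[j,i]$. One successor query among the triples $(j,a,\min_v)$ gives $h_j$.

In the deterministic case, at most one node of $C_i$ covers $t$, and that node has at most one outgoing $a$-edge. So column $i$ has at most one 1, found among the triples $(v,a,j)$. ∎

**Proof of Lemma 10.** Let the two transfers be $(M,h)$ and $(M',h')$. Define $\delta(z)=z'$ if $z=w'z'$. Define $\delta(z)=\infty$ if $z=\infty$ or $z$ does not have prefix $w'$.

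Fix $y$ in cell $t$. Among the strings $z\succeq w'y$, those with prefix $w'$ come first. So $\delta$ is nondecreasing on these strings and commutes with minima. In particular,
$$\delta(S_j(w,w'y))=S_j(ww',y),\qquad\delta(S_i(w'y))=S_i(w',y).$$

By Lemma 5, $w'y$ lies in cell $w'\circ t$. Equation (1) therefore holds for $(M,h)$ at $w'y$, and it implies that all its terms are at least $w'y$. Applying $\delta$ gives
$$S_j(ww',y)=\min\Big(\delta(h_j),\ \min_{i:\,M[j,i]=1}S_i(w',y)\Big).$$
Now substitute (1) for $(M',h')$. We obtain a transfer with the Boolean product $MM'$ as its matrix, and with vector
$$h''_j=\min\Big(\delta(h_j),\ \min_{i:\,M[j,i]=1}h'_i\Big).$$

If $w'$ is not core, then $\delta(h_j)=\infty$. Otherwise Lemma 7 computes $\delta(h_j)\in X\cup\{\infty\}$. Lemma 7 also gives the pointer or flag for $ww'$, since $ww'$ can be core only if both parts are.

The product and the minima take $O(p^3)$ time. In the deterministic case they take $O(p)$ time, and the product again has at most one 1 per column. ∎

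**Proof of Lemma 11.** The pointer to $w$ gives some $x\in X$ with prefix $w$. Let $x^{(s)}\in X$ be $x$ without its first $s$ letters, and put $y_s=w[s+1,J]\,x_t$. Both strings have prefix $w[s+1,J]$, and $\mathrm{pos}(y_s)=t_s$.

If $x^{(J)}\succeq x_t$, then $y_s\preceq x_{t_s}\preceq x^{(s)}$ for every $s$, and we take $d=0$. Otherwise $x^{(s)}\preceq x_{t_s-1}\prec y_s$ for every $s$, and we take $d=1$. In both cases $x_{t_s-d}$ lies between two strings with the required prefix. ∎

**Proof of Lemma 12.** Consider the following event:

> For all $d,i,r$, if some value equals $g_{d,k}(r)$ for at least two thirds of the $k\in[1,2^i]$, then $f_{d,i}(r)$ is that value.

By Hoeffding's inequality, such a value fails to receive a strict majority of the votes with probability at most $e^{-|K_i|/18}$. There are $O(m\log m)$ triples $(d,i,r)$. So the event has the claimed probability when the constant in $|K_i|$ is large enough. Assume that it holds; the rest of the proof is deterministic.

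Fix $w$ and $t$. For $0\le s\le D\le J$, let
$$P(s,D)=\{q:w[s+1,D]\circ q=t_s\}.$$
This is an interval containing $t_D$. For $s<D$ we have $P(s+1,D)\subseteq P(s,D)$, because $w[s+1]\circ t_{s+1}=t_s$.

Call a pair $(s,D)$ with $s<D$ *halving* if $|P(s+1,D)|\le|P(s,D)|/2$. For a fixed $D$, the intervals are nested, nonempty and of size at most $N$. Hence each $D$ belongs to at most $\log_2N$ halving pairs.

Let $s$ have scale $i$, and let $1\le k\le2^i$. Then $s+k\le J$. By Lemma 11, the interval used to define $g_{d,k}(t_s)$ is exactly $P(s,s+k)$, and
$$g_{d,k}(t_s)=w[s+2,s+k]\circ q^*,$$
where $q^*$ is its median. If $g_{d,k}(t_s)\ne t_{s+1}$, then the subinterval $P(s+1,s+k)$ avoids the median. So $(s,s+k)$ is halving.

If $s$ is light, this happens for more than $2^i/3$ values of $k$. All the resulting pairs have $J-2^{i+1}<D\le J$, and there are at most $2^{i+1}\log_2N$ halving pairs with $D$ in this range. Thus scale $i$ has at most $6\log_2N$ light steps. ∎

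**Proof of Proposition 13.** Label the step from $r$ to $f_{d,i}(r)$ by the letter $x_{r-d}[1]$. Where $f_{d,i}$ is undefined, let it fix $r$, and call that step invalid.

A valid walk $r_0,\dots,r_k$ with labels $a_1,\dots,a_k$ satisfies $a_s\circ r_s=r_{s-1}$. Its value is a transfer for $(a_1\cdots a_k,r_k)$. A walk containing an invalid step has value $\bot$.

By Lemmas 9 and 10, Lemma 6 applies with $b'=b$ and $T=\tilde O(\mu)$. Take $\theta=\tau\lceil\log m\rceil^3$. There are $O(\log m)$ maps, so their total space is $O(mb/\tau)$ bits. Since $\tau\le b\le\mu$, they are built in $\tilde O(m\mu)$ time. The sets $K_i$ take $O(\log^3m)=O(m)$ bits.

Given $(w,t)$, compute $d$. Starting from $s=0$, maintain a transfer for $(w[1,s],t_s)$. While $s<J$, let $i$ be the scale of $s$. Find the largest $k\ge0$ such that the steps $s,\dots,s+k-1$ all have scale $i$ and none is light.

To test a candidate $k$ within the scale, query the $k$-step walk of $f_{d,i}$ from $t_s$. Check that it is valid, has label $w[s+1,s+k]$, and ends at $t_{s+k}$. Its transfer contains the pointer needed to compare the labels. The test is exact for the following reasons.

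- If no step is light, the walk visits $t_s,\dots,t_{s+k}$, and it is valid with the right label by Lemma 11.
- Conversely, the label and the last cell of a valid walk determine all its earlier cells. So a walk that passes the test visits $t_s,\dots,t_{s+k}$.

We can therefore find $k$ by binary search. Compose the maintained transfer with the value of this walk and advance $s$ by $k$. If $s<J$, cross one more letter using Lemma 9.

Every iteration passes a light step or finishes a scale. By Lemma 12 there are $O(\log^2m)$ iterations, each taking $\tilde O(\tau\mu)$ time. The output is a transfer regardless of the random choices. ∎

**Proof of Lemma 14.**

(1) If $\alpha$ is core, use Proposition 13. Otherwise $\alpha=\gamma a\kappa$. Compute transfers for $(\kappa,t)$ and $(a,\kappa\circ t)$. Since $(a\kappa)\circ t=e$, they compose with the stored transfer for $(\gamma,e)$.

(2) We may assume that both strings are nonempty.

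Suppose first that $\beta$ is not core, and write $\beta=\gamma\rho$ as in its summary, with cell $e$. Then $\rho$ is also the shortest non-core suffix of $\alpha\beta$. Use (1) to obtain a transfer for $(\alpha,\gamma\circ e)$, and compose it with the stored transfer for $(\gamma,e)$.

Now suppose that $\beta$ is core. Write $\alpha=\gamma\eta$, where $\eta=\alpha$ if $\alpha$ is core, and $\eta$ is the shortest non-core suffix of $\alpha$ otherwise. The string $\eta\beta$ is a concatenation of at most three known core strings. Lemma 7 and binary search therefore find its longest core suffix.

If $\eta\beta$ is core, then so is $\eta$. In that case $\eta=\alpha$, and we return a pointer to $\alpha\beta$.

Otherwise write $\eta\beta=\zeta\rho'$, where $\rho'$ is the shortest non-core suffix. It is also the shortest non-core suffix of $\alpha\beta$, and the search gives its first letter and a pointer to the rest. Put $e'=\rho'\circ1$.

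Since $\beta$ is core, $\zeta$ is a prefix of $\eta$. It thus consists of at most two core strings, and Proposition 13 gives a transfer for $(\zeta,e')$. If $\alpha$ is core, this completes the summary. If not, let $e$ be the cell in the summary of $\alpha$. Then
$$\zeta\circ e'=\eta\circ(\beta\circ1)=e.$$
Composing with the stored transfer for $(\gamma,e)$ gives a transfer for $(\gamma\zeta,e')$, as required. ∎

## D Proofs from Section 5

**Proof of Lemma 15.**

(1) Compute a transfer for $(\alpha,1)$ and evaluate equation (1) at $y=x_1$. Each $S_i(x_1)=\min L_i$ is the minimum of the first node of $C_i$, so it belongs to $X$. We obtain all the values $S_j(\alpha,x_1)\in X\cup\{\infty\}$, and the smallest of them is $x_r$. The mirrored structure gives $x_t$.

(2) The string $\alpha$ occurs in $C_j$ exactly when $S_j(\alpha,x_1)\ne\infty$. In that case, we claim that it occurs at $v\in C_j$ exactly when
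$$\max\nolimits_v\succeq\alpha x_1\quad\text{and}\quad\min\nolimits_v\preceq\alpha x_N.$$

Necessity is clear. For sufficiency, if $\min_v$ or $\max_v$ has prefix $\alpha$, we are done. Otherwise every string with prefix $\alpha$ lies between them. One such string belongs to $L_j$, and by Lemma 3 it belongs to $I_v$.

The first inequality says that the index of $\max_v$ is at least $\alpha\circ1$. It selects a suffix of the chain. The second selects a prefix of the chain, which the mirrored structure finds in the same way. Their intersection is the required interval.

(3) Put $y=ax_1$, which lies in cell $a\circ1$. The answer is the first letter of $\min_jS_j(\alpha,y)$. Compute a transfer for $(\alpha,a\circ1)$.

Taking first letters commutes with minima. So by equation (1) it suffices to know the first letters of the $h_j$ and of the $S_i(y)$. The first letter of $S_i(y)$ is the least label at least $a$ on an edge entering $C_i$. One successor query among the triples stored in Lemma 9 finds it. ∎

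**Proof of Theorem 4.** The space and construction bounds follow from Lemmas 7 and 9 and Proposition 13, each used twice.

The AVL tree of a handle has at most $\Lambda$ leaves, so its height is $O(\log m)$. Persistent joins and splits create $O(\log m)$ nodes. A split inside a leaf produces two core strings, and every new internal node receives its summaries from Lemma 14. Letters are read by descending the tree and using Lemma 7. This gives the operations on strings, and Lemma 15 gives Occ.

For an occurring string $\alpha$, take $r$ and $t$ from Lemma 15 and put $D(\alpha)=|\alpha|+\mathrm{lcp}(r,t)$. This is the length of the longest common prefix of all strings of $L$ that start with $\alpha$. It is nondecreasing as $\alpha$ is extended, and $\alpha$ is branching exactly when $D(\alpha)=|\alpha|$. A vertex other than the root is a leaf exactly when $D(\alpha)=\infty$.

*Parent.* For a nonempty occurring $\alpha$, binary search finds the largest $k<|\alpha|$ with $D(\alpha[1,k])<|\alpha|$. The prefix of $\alpha$ of length $D(\alpha[1,k])$ is branching, so maximality forces $D(\alpha[1,k])=k$. Every branching proper prefix satisfies the search condition, so $\alpha[1,k]$ is the longest one. If no such $k$ exists, the answer is $\epsilon$.

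*Locus.* If $r\ne t$, return $\alpha\,x_r[1,\mathrm{lcp}(r,t)]$. If $r=t$, find the longest proper prefix of $\alpha$ that is internal, as above. Return the prefix of $\alpha$ that is one letter longer.

*Children and siblings.* The child of $\alpha$ by the letter $a$ is $\mathrm{Locus}(\alpha a)$, provided that $\alpha a$ occurs. Lemma 15(3), applied to the vertex or to its parent, supplies the letter for the first child or the next sibling.

*Links and ancestors.* The suffix link of a nonempty branching string $\alpha$ is $\alpha[2,|\alpha|]$. This string is branching because suffixes of occurring strings occur. The Weiner link by $a$ is $\mathrm{Locus}(a\alpha)$, provided that $a\alpha$ occurs. The ancestor at string depth $k\ge1$ is $\mathrm{Locus}(\alpha[1,k])$.

*Lca.* The lowest common ancestor of two vertices is their longest common prefix. To find it, choose a prime $q=m^{O(1)}$ and a uniform $\xi$ modulo $q$. At each AVL node representing a string $\alpha$, also store the Karp–Rabin fingerprint [18]
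$$\sum_i\alpha[i]\,\xi^i \bmod q,$$
together with $\xi^{|\alpha|}$. These pairs combine in constant time. For core strings, Lemma 6 applied to $\psi$ provides them in $\tilde O(1)$ time using $O(m)$ further bits.

Binary search on the fingerprints of prefixes finds the longest common prefix. Two distinct strings of equal length collide with probability at most $\Lambda/q$. The search makes $O(\log\Lambda)$ comparisons, so a sufficiently large polynomial $q$ gives the stated error bound. The only other use of randomness is Lemma 12, which affects running times alone. ∎

**Proof of Corollary 16.** Each update is a constant number of string operations, and each grammar rule is one concatenation.

For an automaton, remove the unreachable states and put a $\#$-loop on the initial state. A word $w$ is accepted exactly when $w^R\#$ occurs at a final state, where $w^R$ is the reverse of $w$. Maintain the reversed word. A bitvector of $O(n)$ bits with rank support tests whether one of the intervals returned by Occ contains a final state. ∎

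**Proof of Proposition 17.** We use the following result of [13]. Under the hypothesis, for no $0<\delta<1$ can node-labeled deterministic DAGs with $m$ edges be indexed in polynomial time so that a pattern $P$ is matched in $O(m^\delta|P|)$ time.

Given such a DAG, move each label to the edges entering its node. Give each source a private predecessor with a $\#$-loop, joined to it by an edge carrying the source's label. The result is a deterministic graph with $O(m)$ edges, so $p=O(m)$. The pattern $P$ matches in the DAG exactly when $P^R$ occurs in the new graph.

Patterns longer than the number of nodes can be rejected at once. For the others, $O(|P|)$ operations build $P^R$ and test it. We may assume $\varepsilon<1$. The assumed index would then answer in $\tilde O(m^{1-\varepsilon}|P|)$ time, contradicting the result above with $\delta=1-\varepsilon/2$. ∎
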